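\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{step}{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rL}{\operatorname{L}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
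\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mtil}{\widetilde{M}}

\begin{document}
\begin{center}
{\LARGE\bf A short computation of all finite index bimodules \vspace{2mm}\\ for good generalized Bernoulli II$_1$ factors}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Vaes proved that every finite index bimodule between the II$_1$ factors of two good generalized Bernoulli actions, possibly twisted by scalar $2$-cocycles, is built from commensurations of the actions and finite dimensional projective representations. We give a short proof of this theorem under the same hypotheses. It rests on the definition of the relative property~(T) and on the dimension theory of modules over a tracial von Neumann algebra. We need neither cocycle superrigidity nor a conjugacy theorem for Cartan subalgebras: the commensuration appears as a joint eigenvalue of a commuting family of projections.
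\end{abstract}

\section*{Introduction}

An action $\Gamma \actson I$ on a countable set and a probability space $(X_0,\mu_0)$ give rise to the generalized Bernoulli crossed product $\rL^\infty(X_0^I) \rtimes \Gamma$. Popa discovered in \cite{P1,P2} that for plain Bernoulli actions of ICC $w$-rigid groups, an isomorphism of crossed products forces the actions to be conjugate. Popa and Vaes \cite{PV} extended this to certain actions with infinite stabilizers. Vaes \cite{V} then determined \emph{all finite index bimodules} between the factors of what he called good actions of good groups. That theorem underlies his computations of fusion algebras and outer automorphism groups, as well as the classification of subfactors in \cite{DeV}.

The proof in \cite{V} has two halves. The first uses Popa's malleable deformation and a theory of intertwining up to essentially finite index. It matches, in turn, a rigid subgroup, the group algebras, the algebras of the stabilizers and the Cartan subalgebras. The second half proves a bimodule version of the Cartan conjugacy theorem of \cite{PBetti} and then applies, several times, Popa's cocycle superrigidity theorem \cite{P0} and the orbit equivalence arguments accompanying it. A last argument identifies the conjugacies between generalized Bernoulli actions.

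We know of no other proof of the full theorem. The descriptions of finite index bimodules in Section~7 of \cite{PV2} and in \cite{DoV} concern other classes of groups. The Cartan uniqueness theorem in the recent preprint \cite{Zh} concerns plain Bernoulli actions, which are never good.

\emph{In this article,} we prove Vaes's theorem directly, working with canonical subspaces of the given bimodule $H$. Nothing is ever conjugated into position. There are three simplifications.
\begin{itemize}
\item \emph{The second half of the proof disappears.} The stabilizers of $\Lambda \actson J$ and $\Gamma \actson I$ define a matrix of projections $(p_{ji})$ whose rows and columns sum to $1$. One commutator identity shows that its entries commute. A joint eigenvalue is then the required bijection $J \to I$, and the eigenspace carries the projective representation.
\item \emph{One Bessel inequality replaces the intertwining theory} of Sections 3 and 4 and the appendix of \cite{V}. Inclusions of essentially finite index do not occur.
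\item \emph{An angle estimate replaces malleability.} This is the only place where the relative property~(T) is used.
\end{itemize}
The $2$-cocycles are present throughout and require no extra work.

Much is inherited from earlier work. The order of attack (rigid subgroup, group algebra, stabilizers, commutativity of the base) is that of \cite{PV,V}. Compact parts of modules go back to \cite{Zi}, and their use in rigidity to \cite{PBetti,P1}. Proposition \ref{prop.product} is modeled on Proposition~6 of Houdayer, Popa and Vaes \cite{HPV}. Lemmas \ref{lem.control} and \ref{lem.commutant} are module forms of Lemmas 4.2(1) and 3.5 of \cite{V}, the first of which derives from Section~3 of \cite{P1}; the choice of a minimal stabilizer is also from \cite{V}. Without cocycles, the conclusion of Step~\ref{step-1} is due to Ioana (Theorem~2.1 of \cite{I2}). Our proof of it uses a finite rank variant of his tensor length deformation \cite{I1}, realized by a resampling coupling (compare Section~3 of \cite{Zh}). Step~\ref{step-5} exploits commutativity in the spirit of Lemma~6.10 of \cite{PV}, and matrices like $(p_{ji})$ are the quantum permutations of \cite{W}. None of these results is assumed below.

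\section{Preliminaries and notations} \label{sec.prelim}

Hilbert spaces are separable. The groups $\Gamma,\Lambda$ and the sets $I,J$ on which they act are countable. The standard probability spaces $(X_0,\mu_0)$ and $(Y_0,\nu_0)$ may have atoms, but are not concentrated on one point. Given scalar $2$-cocycles $\Omega$ and $\omega$, we put
\begin{alignat*}{3}
X &= X_0^I \; , &\qquad A &= \rL^\infty(X) \; , &\qquad M &= A \rtimes_\Omega \Gamma \; , \\
Y &= Y_0^J \; , & B &= \rL^\infty(Y) \; , & N &= B \rtimes_\omega \Lambda \; .
\end{alignat*}
The canonical unitaries $u_g \in M$ and $v_s \in N$ satisfy $u_g u_h = \Omega(g,h) u_{gh}$ and $v_s v_t = \omega(s,t) v_{st}$, and implement the Bernoulli shifts $\si_g$ and $\si_s$. For a subgroup $\Sigma$ of $\Gamma$ or $\Lambda$, we write $\cL(\Sigma)$ for the von Neumann algebra generated by the corresponding unitaries. Set $Q = \cL(\Gamma)$ and $P = \cL(\Lambda)$. A \emph{$\Sigma$-module} is an $\cL(\Sigma)$-module. We write $M^n$ for the $n \times n$ matrices over $M$.

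For $S \subset I$, the pointwise stabilizer is $\Gamma_S$, the setwise stabilizer is $\Norm S$, and $A_S = \rL^\infty(X_0^S)$. For finite $F \subset I$, let $A_F^\circ$ be the set of products $\prod_{i \in F} a_i$ with $a_i \in A_i$ and $\tau(a_i) = 0$. So $A_\emptyset^\circ = \{1\}$. These sets are mutually orthogonal and span a weakly dense subspace of $A$. The same notations apply to $\Lambda \actson J$ and $B$.

Let $(R,\tau)$ be a tracial von Neumann algebra and $V$ a right Hilbert $R$-module. We use the following textbook facts (see \cite{AP} and Appendix~F of \cite{BO}).
\begin{itemize}
\item[(M1)] We have $V \cong r(\ell^2(\N) \ot \rL^2(R))$ for a projection $r \in \B(\ell^2(\N)) \ovt R$. In particular, the \emph{bounded} vectors $\xi$, those with $\|\xi x\| \leq \text{const} \, \|x\|_2$ for $x \in R$, are dense. We call the vectors $\xi_k = r(\delta_k \ot 1)$ a \emph{frame} of $V$. The formula $\Tr_R(x) = \sum_k \langle x \xi_k,\xi_k \rangle$ defines a faithful normal semifinite trace on the commutant of $R$, independent of the frame, and $\dim(V_R) = \Tr_R(1) = \sum_k \|\xi_k\|^2$. For $R = \cL(\Sigma)$, frames are characterized by
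$$\|\zeta\|^2 = \sum_k \sum_{g \in \Sigma} |\langle \zeta, \xi_k u_g \rangle|^2 \quad\text{for all}\;\; \zeta \in V \; .$$
\item[(M2)] The module $V$ is (topologically) finitely generated if and only if it has a finite frame. If $\dim(V_R) < \infty$, then $V z$ is finitely generated for central projections $z \in R$ increasing to $1$: cut where the center valued trace of $r$ is bounded.
\item[(M3)] Let $R \subset R_1$ be a tracial inclusion and let $V$ be an $R$-submodule of an $R_1$-module $H$. If $V \perp V (R_1 \ominus R)$, multiplication identifies $V \ot_R \rL^2(R_1)$ with the closed span of $V R_1$. Hence $\dim(V_R) \leq \dim(H_{R_1})$.
\end{itemize}
An $N$-$M$-bimodule has \emph{finite index} if its left and right dimensions are finite. Passing to the conjugate Hilbert space exchanges left and right, so each statement below has a \emph{mirror image} in which the roles of $M$ and $N$ are exchanged.

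\section{Main result} \label{sec.main}

We first describe the bimodules that will occur.

\begin{definition} \label{def.elementary}
Consider the following data.
\begin{itemize}
\item An isomorphism $\delta : \Lambda_1 \to \Gamma_1$ between finite index subgroups of $\Lambda$ and $\Gamma$, and a bijection $\Delta : J \to I$ with $\Delta(s j) = \delta(s) \Delta(j)$ for all $s \in \Lambda_1$, $j \in J$.
\item A trace preserving $^*$-isomorphism $\theta : B \to A$ with $\theta(B_j) = A_{\Delta(j)}$ and $\theta \circ \si_s = \si_{\delta(s)} \circ \theta$ for all $j \in J$, $s \in \Lambda_1$. Equivalently, $\theta$ is given by $\Delta$ and one isomorphism $(Y_0,\nu_0) \cong (X_0,\mu_0)$ for each $\Lambda_1$-orbit in $J$.
\item A projective representation $\pi : \Lambda_1 \to \cU(d)$, with $1 \leq d < \infty$, whose $2$-cocycle $\Omega_\pi$ satisfies $\Omega_\pi \, (\Omega \circ \delta) = \omega$ on $\Lambda_1$.
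\end{itemize}
Let $N_1 = B \rtimes_\omega \Lambda_1$ act on $\C^d \ot \rL^2(M)$ by $b v_s \mapsto \pi(s) \ot \theta(b) u_{\delta(s)}$. The $N$-$M$-bimodule
$$\rL^2(N) \ot_{N_1} \bigl(\C^d \ot \rL^2(M)\bigr)$$
is called \emph{elementary}.
\end{definition}

The next statement is Theorem~2.2 of \cite{V}, including the description of the bimodule given there in Theorem~6.4 and Proposition~6.10.

\begin{theorem}[Vaes] \label{thm.main}
Assume that $\Lambda \actson J$ and $\Gamma \actson I$ are good actions of good groups. Then every non-zero finite index $N$-$M$-bimodule is a finite direct sum of elementary bimodules. In particular, if such a bimodule exists, the two actions are commensurable, the base spaces are isomorphic, and $\Omega_\pi \, (\Omega \circ \delta) = \omega$ on $\Lambda_1$ for a finite dimensional projective representation $\pi$.
\end{theorem}

\begin{definition}[\cite{V}]
An action $\Gamma \actson I$ is a \emph{good action of a good group} when $\Gamma$ has an infinite almost normal subgroup $G$ with the relative property~(T) and the following hold.
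\begin{itemize}
\item[(C1)] $\Gamma$ is transitive on the infinite set $I$, and all orbits of $\Gamma_i$ on $I \setminus \{i\}$ are infinite.
\item[(C2)] No sequence $(i_n)_{n \in \N}$ in $I$ makes the groups $\Gamma_{\{i_0,\ldots,i_n\}}$ decrease strictly.
\item[(C3)] If $g \neq e$, then $I$ is not covered by finitely many translates of $\Fix g$.
\end{itemize}
Here \emph{almost normal} means that $G$ is commensurate with each of its conjugates. The \emph{relative property}~(T) means that every unitary representation of $\Gamma$ with almost invariant unit vectors has a non-zero $G$-invariant vector.
\end{definition}

\begin{remark} \label{rem.good}
We record three consequences of the definition.
\begin{enumerate}
\item Each $g \neq e$ moves infinitely many points, by (C3) and transitivity. So $\Gamma \actson X$ is free and ergodic, and $M$ is a II$_1$ factor.
\item By (C2) and faithfulness, there is a finite set $F_0 \subset I$ with $\Gamma_{F_0} = \{e\}$.
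\item All $G$-orbits in $I$ are infinite. Otherwise, by almost normality and transitivity, all of them are finite. Then $G \cap \Gamma_{F_0} = \{e\}$ has finite index in $G$, which is absurd.
\end{enumerate}
\end{remark}

\subsection*{Organization of the article and the proof}

From now on, both actions are good actions of good groups. Sections \ref{sec.intertwining} and \ref{sec.control} contain the tools. In Section \ref{sec.partA} we write a finite index bimodule as $K \ot \rL^2(X) = \rL^2(Y) \ot K$, where $K$ is a $P$-$Q$-bimodule. In Section \ref{sec.partB} we construct the commuting projections $p_{ji}$ on $K$. In Section \ref{sec.proofs} we read off the theorem from a joint eigenspace.

\section{Intertwining by bimodules: two orthogonality relations} \label{sec.intertwining}

Let $H$ be a right $M$-module and write $\rho(x)\xi = \xi x$. Let $\cG$ be a group of unitaries on $H$ commuting with $\rho(M)$. When $H$ is also a left $P$-module and $G < \Lambda$, we write $\cG = G$ for the group of operators $\lambda v_s$ with $|\lambda| = 1$, $s \in G$.

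\begin{definition}
For $\Sigma < \Gamma$, the \emph{compact part} $H_\Sigma$ is the closed span of all $\cG$-invariant finitely generated $\Sigma$-submodules of $H$. We denote by $c_\Sigma$ the projection onto $H_\Sigma$.
\end{definition}

These submodules form a directed family. By (M2), we may replace \lq finitely generated\rq\ by \lq of finite dimension\rq. The following properties are immediate.
\begin{itemize}
\item[(a)] If $\Sigma_0 < \Sigma$, then $H_{\Sigma_0} \subset H_\Sigma$. Also, $H_\Sigma u_g^* = H_{g \Sigma g^{-1}}$.
\item[(b)] An operator commuting with $\cG$ and $\rho(\cL(\Sigma))$ commutes with $c_\Sigma$.
\item[(c)] $H_\Sigma$ does not change when $\cG$ is replaced by a finite index subgroup.
\end{itemize}

For the rest of this section, fix subgroups $\Sigma,\Sigma' < \Gamma$, a finite set $F \subset I$ and $a \in A_F^\circ$. Put
$$\Sigma_0 = \Sigma \cap \Sigma' \cap \Gamma_F \; .$$

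\begin{lemma} \label{lem.bessel}
Let $p'$ be the projection onto a $\Sigma'$-submodule of $H$ of finite dimension. Then
$$\Phi(\xi) := \sum_{g \in \Sigma / \Sigma_0} \|p'(\xi u_g a)\|^2$$
is finite for every $M$-bounded vector $\xi \in H$.
\end{lemma}
\begin{proof}
Let $(\eta_l)$ be a frame of $p'H$. With $g$ running through coset representatives and $h$ through $\Sigma'$,
$$\Phi(\xi) = \sum_l \sum_{g,h} |\langle \xi \, u_g a u_h^*, \eta_l \rangle|^2 \; .$$
Up to a phase, $u_g a u_h^*$ equals $\si_g(a) u_{gh^{-1}}$. So the elements indexed by $(g,h)$ and $(g_1,h_1)$ are orthogonal in $\rL^2(M)$ unless $g^{-1} g_1 = h^{-1} h_1 \in \Sigma \cap \Sigma' \cap \Norm F$. This group contains $\Sigma_0$ with index at most $|F|!$. The family $(u_g a u_h^*)$ therefore splits into $|F|!$ orthogonal families of vectors of norm $\|a\|_2$. As $x \mapsto \xi x$ is bounded on $\rL^2(M)$, Bessel's inequality gives $\Phi(\xi) \leq \text{const} \sum_l \|\eta_l\|^2 < \infty$.
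\end{proof}

\begin{proposition} \label{prop.product}
We have $c_{\Sigma'} \, \rho(a) \, c_\Sigma = \rho(a) \, c_{\Sigma_0}$.
\end{proposition}
\begin{proof}
Let $p$ and $p'$ project onto $\cG$-invariant modules of finite dimension over $\Sigma$ and $\Sigma'$, respectively. The quadratic form $\Phi$ is densely defined by Lemma \ref{lem.bessel}, and it is closed, being a sum of bounded positive forms. It is invariant under $\cG$ and $\Sigma$. So the spectral projections $z_n$ of the associated positive operator, for the intervals $[0,n]$, commute with $\cG$ and $\Sigma$ and increase to $1$.

The operator $x = p' \rho(a) z_n p$ commutes with $\cG$ and $\Sigma_0$. If $(\xi_k)$ is a frame of $pH$ over $\Sigma$, the vectors $\xi_k u_g$, $g \in \Sigma/\Sigma_0$, form a frame over $\Sigma_0$. Hence
$$\Tr_{\cL(\Sigma_0)}(x^* x) = \sum_k \Phi(z_n \xi_k) \leq n \sum_k \|\xi_k\|^2 < \infty \; .$$
The spectral subspaces of $x^* x$ away from $0$ thus lie in $H_{\Sigma_0}$, and $x = x c_{\Sigma_0}$. Letting $z_n$, $p$ and $p'$ increase, we get $c_{\Sigma'} \rho(a) c_\Sigma = c_{\Sigma'} \rho(a) c_\Sigma c_{\Sigma_0}$. By (a) and (b), this equals $\rho(a) c_{\Sigma_0}$.
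\end{proof}

The second relation compares finiteness on the left with finiteness on the right.

\begin{proposition} \label{prop.transverse}
Let $H$ be an $N$-$M$-bimodule and $\Lambda' < \Lambda$. Let $V \subset H$ be a $\Lambda'$-$\Sigma$-subbimodule of finite left dimension and $V' \subset H$ a $\Lambda'$-$\Sigma'$-subbimodule of finite right dimension. If $[\Sigma : \Sigma_0] = \infty$, then $V a \perp V'$.
\end{proposition}
\begin{proof}
Let $p'$ project onto $V'$ and let $x$ be the restriction of $p' \rho(a)$ to $V$. Take a frame $(\xi_k)$ of the left $\Lambda'$-module $V$. For each $g \in \Sigma$, the family $(\xi_k u_g)_k$ is such a frame as well, so that
$$\Tr_{\cL(\Lambda')}(x^* x) = \sum_k \|p'(\xi_k u_g a)\|^2 \; .$$
Let $g \to \infty$ in $\Sigma/\Sigma_0$. Each term tends to $0$, by Lemma \ref{lem.bessel} and the density of bounded vectors. By dominated convergence, $x = 0$.
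\end{proof}

\section{Controlling compact parts and relative commutants} \label{sec.control}

\begin{lemma} \label{lem.control}
Let $H$ and $\cG$ be as in Section \ref{sec.intertwining}, with $\dim(H_M) < \infty$ and $H_\Gamma \neq 0$. There is a subset $S \subset I$ such that $L = H_{\Gamma_S}$ is a non-zero right module over $R = A_S \rtimes_\Omega \Norm S$, with
$$L \perp L (M \ominus R) \quad\text{and}\quad \dim(L_R) < \infty \; .$$
\end{lemma}
\begin{proof}
Call a finite set $F \subset I$ \emph{active} if $H_{\Gamma_F} \neq 0$. The empty set is active, and by (a) so are subsets and translates of active sets. By (C2), there is an active $F$ such that every active set containing $F$ lies in $S := \Fix \Gamma_F$. Note that $\Gamma_S = \Gamma_F$. By (a) and (b), $L$ is an $R$-module.

Let $a \in A_E^\circ$ and $g \in \Gamma$, and suppose that $L a u_g \not\perp L$. Then $H_{\Gamma_F} a \not\perp H_{\Gamma_{gF}}$, so $F \cup gF \cup E$ is active by Proposition \ref{prop.product}. Hence $g^{-1} F \cup F$ is active too, and $E \cup gF \cup g^{-1} F \subset S$. It follows that $g$ normalizes $\Gamma_F$. So $g \in \Norm S$ and $a u_g \in R$. This proves the orthogonality, and (M3) bounds the dimension.
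\end{proof}

\begin{lemma} \label{lem.commutant}
Let $_N H_M$ have finite index, let $G < \Lambda$ have only infinite orbits in $J$, and let $S \subset I$. Suppose that a $P$-$A_S$-subbimodule $L \subset H$ contains a non-zero $G$-invariant finitely generated right $\Gamma_S$-module $V$. Then $L$ contains a non-zero $P$-$A_S$-subbimodule of finite left dimension.
\end{lemma}
\begin{proof}
Write a finite frame of $V$ as a row $\xi \in L^{\oplus m}$. There are unitaries $U_s \in \cL(\Gamma_S)^m$ with $v_s \xi = \xi U_s$ for $s \in G$. So
$$\cI = \{\eta \in L^{\oplus m} \mid v_s \eta = \eta U_s \;\;\text{for all}\;\; s \in G\}$$
is non-zero. It is a right $A_S$-module, since $A_S$ commutes with $\cL(\Gamma_S)$.

For $\eta,\eta' \in \cI$, the normal functional $x \mapsto \langle x \eta,\eta' \rangle$ on $N$ is invariant under conjugation by $G$. If $x \in B_E^\circ v_t$ with $E \neq \emptyset$, then $E$ has infinitely many $G$-translates, so a sequence of $G$-conjugates of $x$ tends weakly to $0$. The functional therefore vanishes on $N \ominus P$. By (M3), the closed span of $P \cI$ has finite left $P$-dimension. The closure of one of its coordinate projections is the required subbimodule.
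\end{proof}

\section{Finite index bimodules are induced from the group algebras} \label{sec.partA}

Fix a non-zero finite index bimodule $_N H_M$.

\begin{theorem} \label{thm.induced}
There is a $P$-$Q$-subbimodule $K \subset H$, of finite left and right dimension, such that the maps
$$K \ot \rL^2(X) \to H : \xi \ot a \mapsto \xi a \qquad\text{and}\qquad \rL^2(Y) \ot K \to H : b \ot \xi \mapsto b \xi$$
are unitary.
\end{theorem}

Let $G < \Lambda$ be an infinite almost normal subgroup with the relative property~(T). The proof has three steps. In the first two, $H^0 \subset H$ is an arbitrary non-zero $P$-$M$-subbimodule.

\begin{step}[\bf The rigid subgroup] \label{step-1}
$H^0$ contains a non-zero $G$-invariant right $Q$-module of finite dimension.
\end{step}
\begin{proof}[Proof of Step~\ref{step-1}]
Write $H^0 = p(\C^n \ot \rL^2(M))$, with $v_s$ acting as a unitary $w_s \in p M^n p$.

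{\it An invariant vector.} Let $0 < t < 1$ and let $D_0 \subset \rL^\infty(X_0)$ be a finite dimensional unital $^*$-subalgebra. Equip $Z_0 = X_0 \times X_0$ with the probability measure given by
\begin{equation} \label{eq.coupling}
\int_{Z_0} a \ot a' = t \, \tau(E_{D_0}(a) a') + (1-t) \, \tau(a) \tau(a') \; .
\end{equation}
Its marginals are $\mu_0$, and its density with respect to $\mu_0 \times \mu_0$ is an invertible element of $D_0 \ot D_0$. The two coordinates define trace preserving embeddings $\al,\be$ of $M$ into $\Mtil = \rL^\infty(Z_0^I) \rtimes_\Omega \Gamma$, both equal to the identity on $Q$. All maps are extended entrywise to matrices.

As $t \to 1$ and $D_0$ increases to $\rL^\infty(X_0)$, we have $\|\al(x) - \be(x)\|_2 \to 0$ for $x \in A_F^\circ u_g$, and hence for all $x \in M$. The formula $s \cdot \zeta = \al(w_s) \zeta \be(w_s)^*$ defines a unitary representation of $\Lambda$ on $\al(p) \rL^2(\Mtil^n) \be(p)$, because the cocycles cancel. The vectors $\al(p)\be(p)$ are asymptotically invariant and their norms tend to $\|p\|_2$. Apply the relative property~(T) to the direct sum of a sequence of these representations. We can then fix $t$, $D_0$ and a vector $\zeta$ such that
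$$\zeta_s := \al(w_s) \zeta = \zeta \be(w_s) \quad\text{and}\quad \|\zeta_s\|_2 = 1 \quad\text{for all}\;\; s \in G \; .$$

{\it An angle estimate.} Put $\eps = (1-t)/4$. Choose a finite dimensional $^*$-subalgebra $D_1$ with $D_0 \subset D_1 \subset \rL^\infty(X_0)$, a finite set $F \subset I$, and a finite sum
$$\zeta' = \sum_h d_h u_h = \sum_h u_h d'_h \quad\text{with}\quad \|\zeta - \zeta'\|_2 \leq \eps \; ,$$
where all $d_h$ and $d'_h$ are matrices over $D = (D_1 \ot D_1)^{\ot F}$. Let $\Pi_\al$, $\Pi_\be$ and $\Pi$ be the projections of $\rL^2(\Mtil)$ onto the closed spans of $D \al(M) D$, $D \be(M) D$ and $DQD$. On each summand $\rL^2(Z_0^I) u_g$, they are tensor products over $i \in I$ of the projections onto the following subspaces of $\rL^2(Z_0)$.
$$\begin{array}{c|ccc}
 & \Pi_\al & \Pi_\be & \Pi \\ \hline
i \in F \cup gF & \rL^2(X_0) \ot D_1 & D_1 \ot \rL^2(X_0) & D_1 \ot D_1 \\
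i \notin F \cup gF & \rL^2(X_0) \ot 1 & 1 \ot \rL^2(X_0) & \C 1
\end{array}$$
In the first row, the three conditional expectations are the same as for $\mu_0 \times \mu_0$, since the density lies in $D_1 \ot D_1$. So the product of the first two is the third. In the second row, \eqref{eq.coupling} shows that the product of the first two is the direct sum of the identity on $\C 1$ and an operator of norm at most $t$. Therefore
$$\|\Pi_\be \Pi_\al - \Pi\| \leq t \; .$$
The vector $\zeta_s$ is within $\eps$ of $\al(w_s)\zeta'$, which lies in the range of $\Pi_\al$, and within $\eps$ of $\zeta' \be(w_s)$, which lies in the range of $\Pi_\be$. So $\|\Pi \zeta_s\|_2 \geq 1 - 2\eps - t$, and
\begin{equation} \label{eq.lower}
\Bigl\| \sum_h \Pi\bigl(\al(w_s u_h)\bigr) \, d'_h \Bigr\|_2 = \|\Pi(\al(w_s)\zeta')\|_2 \geq 1 - 3\eps - t = \eps \quad\text{for all}\;\; s \in G \; .
\end{equation}

{\it Conclusion.} Let $q,q'$ run through the minimal projections of $D_1^{\ot F} \subset A$, and let $\kappa$ be the least trace of a minimal projection of $D_1$. The minimal projections of $D_1^{\ot (F \cup gF)}$ are the non-zero products $q \si_g(q')$, and they have trace at least $\kappa^{2|F|}$. For $x = \sum_g x_g u_g \in M$, this gives
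$$\|\Pi \al(x)\|_2^2 = \sum_g \bigl\|E_{D_1^{\ot (F \cup gF)}}(x_g)\bigr\|_2^2 \leq \kappa^{-2|F|} \sum_{q,q'} \|E_Q(q x q')\|_2^2 \; .$$
By \eqref{eq.lower}, there is thus a finite set of columns $\cF \subset p(\C^n \ot M)$ with
$$\inf_{s \in G} \; \sum_{x,y \in \cF} \|E_Q(x^* w_s y)\|_2^2 > 0 \; .$$
We finish with Popa's convexity argument \cite{P1}. Let $e_Q$ be the projection of $\rL^2(M)$ onto $\rL^2(Q)$. The positive operator $\Theta = \sum_{x \in \cF} x e_Q x^*$ on $H^0$ has finite trace $\Tr_Q$, and the last sum equals $\Tr_Q(\Theta \, w_s \Theta w_s^*)$. So the element of least $\rL^2(\Tr_Q)$-norm in the closed convex hull of $\{w_s \Theta w_s^* \mid s \in G\}$ is non-zero, and it commutes with $G$. One of its spectral subspaces is the required module.
\end{proof}

\begin{step}[\bf From the rigid subgroup to $\Lambda$] \label{step-2}
$H^0$ contains a non-zero $P$-$Q$-subbimodule of finite right dimension.
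\end{step}
\begin{proof}[Proof of Step~\ref{step-2}]
We use Lemma \ref{lem.control} once on each side. By Step~\ref{step-1}, it applies to $H^0$ and $\cG = G$, giving $S$, $R$ and $L$. By (c) and almost normality, $L$ is $\Lambda$-invariant. Since $v_s \to 0$ weakly as $s \to \infty$, no non-zero finite dimensional vector subspace of $H$ is $G$-invariant. So $\Gamma_S \neq \{e\}$, and $I \setminus S$ is infinite by Remark \ref{rem.good}. Our aim is to find an atom of $A_S$ that does not annihilate $L$.

Lemma \ref{lem.commutant} and Remark \ref{rem.good} give a non-zero $P$-$A_S$-subbimodule $V \subset L$ of finite left dimension. So the mirror image of Lemma \ref{lem.control} applies to the left $N$-module $H^1 = \overline{\operatorname{span}} \, BLA$ and the group $\rho(\cU(A_S))$. We get a set $T \subset J$ such that the compact part $L' \subset H^1$ over $\Lambda_T$ is non-zero and, with $R' = B_T \rtimes_\omega \Norm T$,
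\begin{equation} \label{eq.mirror}
L' \perp (N \ominus R') L' \quad\text{and}\quad \dim({}_{R'} L') < \infty \; .
\end{equation}
The right multiplications by $\cU(A)$ and by $u_g$, $g \in \Norm S$, preserve $H^1$, commute with $N$ and normalize $\rho(\cU(A_S))$. Hence $L'$ is a right module over both $A$ and $R$.

{\it The set $T$ is not empty.} Otherwise $R' = P$ and $V \subset L'$. Take an infinite orthonormal sequence $(a_k)$ in $A_{I \setminus S}$. Since $L \perp L(M \ominus R)$, the spaces $V a_k \subset L'$ are mutually orthogonal copies of the left $P$-module $V$. This contradicts \eqref{eq.mirror}.

{\it The group $\Norm T$ has finite index in $\Lambda$.} Let $p_L$ and $f$ be the projections onto $L$ and $\overline{\operatorname{span}} \, B L'$. Both commute with $\rho(R)$. We have $f p_L \neq 0$, because $L'$ is a non-zero right $A$-submodule of $H^1$. By \eqref{eq.mirror}, the projections $v_s f v_s^*$ are mutually orthogonal when $s$ runs through representatives of $\Lambda / \Norm T$. As $p_L$ commutes with $v_s$,
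$$[\Lambda : \Norm T] \; \Tr_R(p_L f p_L) = \sum_s \Tr_R(p_L v_s f v_s^* p_L) \leq \dim(L_R) < \infty \; .$$

By transitivity, the finitely many translates of $T$ cover $J$. So (C3) gives $\Lambda_T = \{e\}$. This means that $L'$ is spanned by finite dimensional $A_S$-invariant vector spaces. Hence there is a minimal projection $q \in A_S$ with $H^1 q \neq 0$, and then $L q \neq 0$. Since $A_S$ has an atom, $S$ is finite. So the sum
$$R q = \sum_{g \in \Norm S / \Gamma_S} u_g \, q \, \cL(\Gamma_S)$$
is finite. By (M2), take a central projection $z \in R$ such that $Lz$ is finitely generated over $R$ and $Lzq \neq 0$. Then $Lzq$ is $\Lambda$-invariant and finitely generated over $\Gamma_S$. The right $Q$-module that it generates is the required subbimodule.
\end{proof}

\begin{step}[\bf Left and right agree] \label{step-3}
Let $K$, resp.\ $K'$, be the closed span of the $P$-$Q$-subbimodules of $H$ of finite right, resp.\ left, dimension. Then $K = K'$, and $K$ satisfies Theorem \ref{thm.induced}.
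\end{step}
\begin{proof}[Proof of Step~\ref{step-3}]
The orthogonal complement of $KA$ is a $P$-$M$-subbimodule, so it is zero by Step~\ref{step-2}. Proposition \ref{prop.transverse}, with $\Lambda' = \Lambda$ and $\Sigma = \Sigma' = \Gamma$, gives $K' \perp K A_F^\circ$ for all $F \neq \emptyset$. A vector of $K'$ that is orthogonal to $K$ is therefore zero. By (b), the projections onto $K$ and $K'$ commute, so $K' \subset K$. By symmetry, $K = K'$.

We now have $K \perp K A_F^\circ$ for $F \neq \emptyset$, and $KA$ is total in $H$. So the first map in Theorem \ref{thm.induced} is unitary, and $\dim(K_Q) < \infty$ by (M3). The mirror image gives the rest.
\end{proof}

\section{The stabilizers define a commutative matrix of projections} \label{sec.partB}

For $j \in J$ and $i \in I$, let $K_{ji}$ be the closed span of the $\Lambda_j$-$\Gamma_i$-subbimodules of $K$ of finite right dimension, and let $p_{ji} \in \B(K)$ be the projection onto $K_{ji}$. We identify $H = K \ot \rL^2(X)$. The left action of $B$ commutes with $1 \ot A$, so that $B \subset \B(K) \ovt A$.

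\begin{step}[\bf Rows and columns] \label{step-4}
We have $\sum_i p_{ji} = 1$ for every $j$ and $\sum_j p_{ji} = 1$ for every $i$. Each $b \in B_j^\circ$ decomposes as
\begin{equation} \label{eq.decomp}
b = \sum_{i \in I} b_i \quad\text{with}\quad b_i \in \B(K_{ji}) \ovt A_i \quad\text{and}\quad (\id \ot \tau)(b_i) = 0 \; .
\end{equation}
\end{step}
\begin{proof}[Proof of Step~\ref{step-4}]
Fix $j$ and form the compact parts of $H$ for $\cG = \Lambda_j$. By (b), $c_{\Gamma_i}$ restricts to $p_{ji}$ on $K$. Let $\xi,\eta \in K$, $b \in B_j^\circ$ and $a \in A_F^\circ$. Since $b$ commutes with $\Lambda_j$, both $b\xi$ and $\eta$ belong to $H_\Gamma$. Proposition \ref{prop.product}, with $\Sigma = \Sigma' = \Gamma$, and (b) give
\begin{equation} \label{eq.coefficient}
\langle b \xi, \eta a \rangle = \langle b \, (c_{\Gamma_F} \xi), (c_{\Gamma_F} \eta) \, a \rangle \; .
\end{equation}
This vanishes if $\xi$ or $\eta$ is orthogonal to $K_{ji}$ for some $i \in F$. By Theorem \ref{thm.induced}, it also vanishes if $F = \emptyset$. So if $\xi$ is orthogonal to $K_{ji}$ for all $i$, then $b \xi = 0$. Taking $b \neq 0$ and using $\|b\xi\| = \|b\|_2 \|\xi\|$, we get $\xi = 0$. Thus the $K_{ji}$, $i \in I$, span $K$.

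Define $K'_{ji}$ like $K_{ji}$, but with finite left dimension. For $i' \neq i$, condition (C1) says that $[\Gamma_i : \Gamma_i \cap \Gamma_{i'}] = \infty$. So Proposition \ref{prop.transverse}, with $a = 1$, gives $K'_{ji} \perp K_{ji'}$. By (b), the projections onto $K'_{ji}$ and $K_{ji}$ commute, and it follows that $K'_{ji} \subset K_{ji}$. By symmetry, $K'_{ji} = K_{ji}$. Hence $\sum_i p_{ji} = 1$, and the mirror image is $\sum_j p_{ji} = 1$.

Finally, for $\xi \in K_{ji}$ and $\eta \in K_{ji'}$, the coefficient \eqref{eq.coefficient} vanishes unless $F = \{i\} = \{i'\}$. This is \eqref{eq.decomp}.
\end{proof}

Let $C_{ji} \subset \B(K_{ji})$ be the weakly closed $^*$-algebra generated by the slices $(\id \ot \tau)(b_i (1 \ot a))$, where $b \in B_j^\circ$ and $a \in A_i$. Its unit is $p_{ji}$, because $b \xi \neq 0$ for non-zero $b \in B$ and $\xi \in K$.

\begin{step}[\bf Commutation] \label{step-5}
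The algebras $C_{ji}$ and $C_{j'i'}$ commute whenever $(j,i) \neq (j',i')$. In particular, all the $p_{ji}$ commute.
\end{step}
\begin{proof}[Proof of Step~\ref{step-5}]
If $j = j'$ or $i = i'$, the two algebras have orthogonal units. So assume that $j \neq j'$ and $i \neq i'$, and take $b \in B_j^\circ$, $b' \in B_{j'}^\circ$. Note that $b_k b'_k = b'_k b_k = 0$ for all $k \in I$. Insert \eqref{eq.decomp} in $bb' = b'b$ and integrate over all coordinates other than $i$ and $i'$. What remains is
$$[b_i , b'_{i'}] = [b'_i , b_{i'}] \; .$$
Compress this identity by $1 - p_{ji}$. The left side becomes $0$. The right side does not change, since $p_{j'i}$ and $p_{ji'}$ are orthogonal to $p_{ji}$. So both sides are $0$. As $b_i$ and $b'_{i'}$ depend on independent coordinates, their slices commute.
\end{proof}

\section{Proof of the result announced in Section \ref{sec.main}} \label{sec.proofs}

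\begin{proof}[Proof of Theorem \ref{thm.main}]
An elementary bimodule has right dimension at least $1$. So it suffices to find one elementary subbimodule of $H$, and then to repeat the argument on its orthogonal complement. We view $\Lambda$ and $\Gamma$ as permutation groups. For a bijection $\Delta : J \to I$, put $K_\Delta = \bigcap_j K_{j,\Delta(j)}$. Distinct bijections give orthogonal spaces, and
\begin{equation} \label{eq.covariance}
v_s K_{ji} u_g^* = K_{sj,gi} \; , \qquad v_s K_\Delta u_g^* = K_{g \Delta s^{-1}} \; .
\end{equation}
By (M3), applied to $\C \subset Q$, every closed subspace $V \subset K$ satisfies
\begin{equation} \label{eq.count}
V \perp V u_g \;\;\text{for all}\;\; g \neq e \quad\Longrightarrow\quad \dim_\C V \leq \dim(K_Q) < \infty \; .
\end{equation}

{\it The bijection.} Take a finite set $F_0 \subset I$ with $\Gamma_{F_0} = \{e\}$. Expanding $1 = \prod_{i \in F_0} \sum_j p_{ji}$, we find indices $j(i)$ for which $V = \bigcap_{i \in F_0} K_{j(i),i}$ is non-zero. Every $g \neq e$ moves a point of $F_0$, so $V$ is finite dimensional by \eqref{eq.covariance} and \eqref{eq.count}. The commuting projections $p_{ji}$ preserve $V$ and thus have a joint eigenvector. Its eigenvalues form a matrix of zeros and ones whose rows and columns sum to $1$. In other words, $K_\Delta \neq 0$ for some bijection $\Delta$, which we fix.

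{\it The commensuration.} Put $\Lambda_\Delta = \Lambda \cap \Delta^{-1} \Gamma \Delta$ and $\delta(s) = \Delta s \Delta^{-1}$ for $s \in \Lambda_\Delta$. The bijections $g \Delta s^{-1}$ are distinct when $g \in \Gamma$ and $s$ runs through representatives of $\Lambda / \Lambda_\Delta$. So \eqref{eq.count} applies to $\bigoplus_s v_s K_\Delta$ and gives
$$[\Lambda : \Lambda_\Delta] \, \dim_\C K_\Delta < \infty \; .$$
By symmetry, $\delta(\Lambda_\Delta) = \Gamma \cap \Delta \Lambda \Delta^{-1}$ has finite index in $\Gamma$. The formula
$$\pi(s) \xi = v_s \, \xi \, u_{\delta(s)}^*$$
defines a projective representation of $\Lambda_\Delta$ on $K_\Delta$, with $2$-cocycle $\omega \, \overline{\Omega \circ \delta}$.

{\it The base spaces.} By Step~\ref{step-5}, the algebras $C_{j,\Delta(j)}$ restrict to mutually commuting algebras $C_j \subset \B(K_\Delta)$. On $K_\Delta \ot \rL^2(X)$, the algebra $B_j$ acts by elements of $C_j \ot A_{\Delta(j)}$, whose slices generate $C_j$. On this same space, the unitary $\zeta \mapsto v_s \zeta u_{\delta(s)}^*$ equals $\pi(s) \ot \si_{\delta(s)}$. Hence
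\begin{equation} \label{eq.equivariance}
(\pi(s) \ot \si_{\delta(s)}) \; b \; (\pi(s) \ot \si_{\delta(s)})^* = \si_s(b) \quad\text{for all}\;\; b \in B, \; s \in \Lambda_\Delta \; ,
\end{equation}
and so $\pi(s) C_j \pi(s)^* = C_{sj}$. The orbits of $\Lambda_\Delta$ in $J$ are infinite. If one $C_j$ were non-abelian, we could therefore choose non-commuting $x_j,y_j \in C_j$ for infinitely many $j$. Taking commutators with the $y_j$ shows that the $x_j$ are linearly independent, which is impossible in $\B(K_\Delta)$. So the $C_j$ generate an abelian algebra $C$, and $\pi$ permutes its finitely many minimal projections.

Let $K_1$ be the range of one of these, and let $\Lambda_1 < \Lambda_\Delta$ be its stabilizer. Then $\Lambda_1 < \Lambda$ and $\Gamma_1 = \delta(\Lambda_1) < \Gamma$ have finite index. On $K_1 \ot \rL^2(X)$, the algebra $B$ acts by elements of $1 \ot A$. We get a normal unital $^*$-homomorphism $\theta : B \to A$ with $\theta(B_j) \subset A_{\Delta(j)}$ and
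$$b \xi = \xi \theta(b) \quad\text{for all}\;\; b \in B, \; \xi \in K_1 \; .$$
By \eqref{eq.equivariance}, $\theta \circ \si_s = \si_{\delta(s)} \circ \theta$ for $s \in \Lambda_1$. Fix a unit vector $\xi \in K_1$. Theorem \ref{thm.induced} gives $\tau(\theta(b)) = \langle b\xi,\xi \rangle = \tau(b)$. If $a \in A \ominus \theta(B)$, then
$$\langle \xi a, b \eta \rangle = \tau(\theta(b)^* a) \, \langle \xi,\eta \rangle = 0 \quad\text{for all}\;\; b \in B, \; \eta \in K \; .$$
As $BK$ is total in $H$, we get $a = 0$. So $\theta$ is an isomorphism. Since $E_{A_{\Delta(j)}} \circ \theta = \theta \circ E_{B_j}$, it maps $B_j$ onto $A_{\Delta(j)}$.

{\it The bimodule.} We have obtained all the data of Definition \ref{def.elementary}, with $\pi$ restricted to $\Lambda_1$ and $K_1 \cong \C^d$. Moreover,
\begin{equation} \label{eq.final}
v_s K_1 u_g^* \perp K_1 \quad\text{unless}\quad s \in \Lambda_1 \;\;\text{and}\;\; g = \delta(s) \; .
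\end{equation}
Indeed, if $g \Delta s^{-1} \neq \Delta$, this follows from \eqref{eq.covariance}. Otherwise $s \in \Lambda_\Delta$ and $g = \delta(s)$, and $v_s K_1 u_g^* = \pi(s) K_1$ is the range of a minimal projection of $C$.

By \eqref{eq.final} for $s = e$ and Theorem \ref{thm.induced}, the map $\xi \ot x \mapsto \xi x$ identifies $K_1 \ot \rL^2(M)$ with $W = \overline{\operatorname{span}} \, K_1 M$. On $W$, the element $b v_s \in N_1$ acts as $\pi(s) \ot \theta(b) u_{\delta(s)}$. For $s \notin \Lambda_1$, the same two facts give $v_s W \perp W$. So $W \perp (N \ominus N_1) W$. By (M3), the closed span of $NW$ is the elementary bimodule $\rL^2(N) \ot_{N_1} W$.
\end{proof}

\end{document}
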